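\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\Mg{\overline{\mathcal{M}}_g}
\def\Mten{\overline{\mathcal{M}}_{10}}
\def\Kbar{\overline{\mathcal{K}}}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A direct proof of the Farkas--Popa inequalities for effective divisors on $\Mg$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{\bf Introduction}

This note gives a short proof of the inequalities of Farkas and Popa \cite{FP1}, \cite{FP2} between the coefficients of an effective divisor on $\Mg$, from which they deduced that the Slope Conjecture is false in genus $10$. The proof rests on the vanishing of one space of twisted $1$-forms on a $K3$ surface, which can be read off from the Euler sequence. The inequality that was hardest to obtain comes out in a stronger form.

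We work over $\mathbb C$. Divisor classes on $\Mg$ are written as $D\equiv a\lambda-\sum_{i=0}^{[g/2]}b_i\delta_i$, in terms of the Hodge class and the boundary classes of the moduli stack. The \emph{slope} $s(D)$ is $a/\min_i b_i$ if $a$ and all the $b_i$ are positive, and $\infty$ otherwise. Its infimum over effective divisors is denoted $s_g$. The Slope Conjecture of Harris and Morrison \cite{HM} was the inequality $s_g\geq 6+12/(g+1)$.

Let $\Kbar\subset\Mten$ be the closure of the locus of smooth curves lying in a primitive ample class on a $K3$ surface. For $g\geq 20$, let $Z\subset\Delta_{10}$ be the closure of the locus of curves $C\cup_{p\sim q}Y$, where $C$ is such a curve and $Y$ is smooth of genus $g-10$. In statements about $b_i$ it is understood that $i\leq g/2$.

\begin{theorem}\label{main}
Let $D\equiv a\lambda-\sum_{i=0}^{[g/2]}b_i\delta_i$ be an effective divisor on $\Mg$ with no component in the boundary.
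\newline\noindent
(a) The inequality $b_i\geq(6i+18)b_0-(i+1)a$ holds if $2\leq i\leq 9$, if $i=11$, and also if $i=10$ and $Z\not\subset D$.
\newline\noindent
(b) Whether or not $D$ contains $Z$, one has $b_{10}\geq\max\{0,\,77b_0-11a\}$.
\newline\noindent
(c) One has $b_1\geq 12b_0-a$.
\end{theorem}

Parts (a) and (c) are as in \cite{FP1} Theorem 1.1. Part (b) of that theorem says that if $Z\subset D$, then either $b_{10}\geq 78b_0-11a$ or
\begin{equation}\label{old}
b_{10}\geq \tfrac{6435}{631}(7b_0-a)=(71.3866\ldots)\,b_0-(10.1980\ldots)\,a
\end{equation}
(cf. \cite{FP2} for the exact constants). Since $0<6435/631<11$, part (b) above implies that (\ref{old}) always holds.

The original proof of (a) quotes the theorems of Mukai \cite{Mu} and Mori--Mukai \cite{MM} that the general curve of genus $i\leq 9$ or $i=11$ lies on a $K3$ surface. That of (b) removes a multiple of $\Kbar$ from the pull-back of $D$ to $\overline{\cM}_{10,1}$, intersects the rest with the Weierstrass divisor and pushes forward. It needs the classes of the $K3$, Weierstrass and Petri divisors. None of these results enters the present proof of Theorem \ref{main}. Apart from standard deformation theory, it uses only the very ampleness criteria of Saint-Donat and Reider.

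Several ideas are borrowed. Testing $D$ on a pencil with a fixed tail attached is the method of \cite{FP1}. Beauville (\cite{Be} \S5.2) showed that the theorems of Mori and Mukai just quoted are equivalent to the vanishing of $H^0(S,\Omega^1_S\otimes L)$ for a general polarized $K3$ surface of genus $i$, and suggested looking for a direct proof. Proposition \ref{vanishing} is such a proof. For $i=11$ it is carried out on the special surface of \cite{MM}; in this genus Totaro \cite{To} has a stronger statement, obtained by deeper methods. For (b) we use one-nodal curves on $K3$ surfaces of genus $11$. Their normalizations are known to have general moduli \cite{FKPS}, and pencils of them appear in \cite{BM} \S5.1 as nef curves on $\Mten$, realizing the bound $s_{10}\geq7$ of Tan \cite{Ta}. What seems to be new is the proof of the vanishing and the application of the nodal pencils to $b_{10}$.

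The consequences drawn in \cite{FP1} follow, with a better constant for $i=10$. The first is immediate.

\begin{corollary}\label{compare}
Suppose $b_0>0$. Then $b_i\geq b_0$ in each of the following cases: $1\leq i\leq 9$ and $a/b_0\leq 71/10$; $i=10$ and $a/b_0\leq 76/11$; $i=11$ and $a/b_0\leq 83/12$.
\end{corollary}

For the second we need, as in \cite{FP1}, the result of Cukierman and Ulmer that $\Kbar$ is a divisor with $a=7$ and $b_0=1$ (cf. \cite{CU} Propositions 2.2 and 3.5).

\begin{corollary}\label{counter}
One has $s(\Kbar)=s_{10}=7<78/11$, so the Slope Conjecture is false for $g=10$.
\end{corollary}

The third says that in low genus a nearly minimal slope is determined by $a$ and $b_0$.

\begin{theorem}\label{slope}
Let $3\leq g\leq 23$, and let $D$ be as in Theorem \ref{main}. If $s(D)\leq s_g+5/(g+2)$, then $b_i\geq b_0$ for all $i$, so that $s(D)=a/b_0$.
\end{theorem}

The proof of Theorem \ref{main} occupies \S2. The last two statements are deduced in \S3.

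\section{\bf Inequalities among the coefficients}

Line bundles are written additively. We begin with the vanishing.

\begin{lemma}\label{euler}
Let $S\subset\PP^r$ be a smooth complete intersection of hypersurfaces of degrees $d_j$, with hyperplane class $H$, and put $V=H^0(\PP^r,\OO(1))$. Let $M$ be a line bundle on $S$ such that
\begin{enumerate}
\item[(i)] the multiplication map $V\otimes H^0(M)\to H^0(H+M)$ is injective;
\item[(ii)] $H^1(H+M-d_jH)=0$ for all $j$.
\end{enumerate}
Then $H^0(\Omega^1_S(H+M))=0$.
\end{lemma}

\begin{proof}
By the Euler sequence, $H^0(\Omega^1_{\PP^r}|_S(H+M))$ is the kernel of the map in (i), so it is zero. Now apply (ii) to the conormal sequence
\[
0\to\bigoplus_j\OO_S(H+M-d_jH)\to\Omega^1_{\PP^r}|_S(H+M)\to\Omega^1_S(H+M)\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{vanishing}
For $2\leq i\leq 9$ and for $i=11$ there is a $K3$ surface $S$ with an ample line bundle $L$ such that $\Pic(S)=\mathbb ZL$, $L^2=2i-2$ and $H^0(\Omega^1_S(L))=0$.
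\end{proposition}

\begin{proof}
We first find $L$ with $L^2=2i-2$ and $H^0(\Omega^1_S(L))=0$ on a complete intersection $K3$ surface. For $i=3,4$ take $L=H$ on a surface of type $(4)$ or $(2,3)$, and use Lemma \ref{euler} with $M=0$.

For the other values, let $E\subset\PP^5$ be a rational normal curve of degree $d$ in its span, $1\leq d\leq5$, or an elliptic normal sextic. Its ideal sheaf is generated by quadrics, and three general quadrics through $E$ meet in a smooth $K3$ surface $S$. Away from $E$ this is Bertini's theorem. Along $E$ it holds because three general sections of the globally generated rank $4$ bundle $N^\vee_{E/\PP^5}(2)$ become dependent only in codimension $2$, that is, nowhere.

Lemma \ref{euler} applies to $M=\OO_S(E)$. Indeed, $H^1(E-H)$ is dual to $H^1(H-E)$, which vanishes because $E$ is linearly normal. If $E$ is rational, then $h^0(M)=1$ and (i) is clear. If $E$ is elliptic, then $|E|$ is a base-point-free pencil, so the kernel in (i) is $H^0(H-E)$, and this vanishes because $E$ spans $\PP^5$. Hence $H^0(\Omega^1_S(H+E))=0$.

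In the rational case $(H+E)^2=2d+6$, and in the elliptic case $(H+E)^2=20$. So $L=H+E$ serves for $5\leq i\leq9$ and $i=11$. For $i=2$ let $E$ be a conic and take $L=H-E$, noting that $L^2=2$ and $\Omega^1_S(L)\subset\Omega^1_S(H+E)$.

In every case $L\cdot H>0$, so $H^0(-L)=0$. Also $L$ is primitive: $L^2/2$ is squarefree unless $i=5$ or $9$, and then $L\cdot H$ is odd. Therefore a very general small deformation of $(S,L)$ has Picard group $\mathbb ZL$ (cf. \cite{Hu} Chapter 6). By semicontinuity $H^0(\Omega^1_S(L))$ and $H^0(-L)$ remain zero. Then $L$ is effective by Riemann--Roch, and hence ample.
\end{proof}

Call a pencil on a smooth projective surface $X$ \emph{good} if all its members are integral curves with at worst nodes, and its base scheme is nonempty and reduced. Take a good pencil of curves of genus $i$ in a linear system $|A|$, where $1\leq i\leq g/2$, and a base point $p$. Attaching a fixed smooth pointed curve $(Y,q)$ of genus $g-i$ to each member at $p$ gives a family $B$ of stable curves of genus $g$ over $\PP^1$.

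\begin{lemma}\label{numbers}
We have $B\cdot D=\ell a-nb_0+b_i$, where
$$\ell=\chi(\OO_X)+i-1,\qquad n=c_2(X)+A^2+4(i-1).$$
In particular $b_i\geq nb_0-\ell a$ as soon as one member of $B$ lies outside $D$.
\end{lemma}

\begin{proof}
Blowing up the $A^2$ base points gives a fibration $X'\to\PP^1$ with smooth total space. Its Hodge bundle has degree $\chi(\OO_{X'})-(1-i)=\ell$, and its fibres have $c_2(X')-2(2-2i)=n$ nodes in all, none of them separating. The section over $p$ has self-intersection $-1$. Thus $B\cdot\lambda=\ell$, $B\cdot\delta_0=n$, $B\cdot\delta_i=-1$, and $B$ misses the other boundary divisors.
\end{proof}

\begin{proposition}\label{test}
Suppose that $|A|$ is base-point-free and contains a good pencil of genus $i$, and that
$$H^1(X,A)=0,\qquad H^0(X,\Omega^1_X(K_X+A))=0.$$
Then $b_i\geq nb_0-\ell a$ for every $D$ as in Theorem \ref{main}.
\end{proposition}

\begin{proof}
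Let $C$ be a smooth member of the pencil and $p$ a base point. Deformations of the pair $(X,C)$ are controlled by the sheaf $T_X\langle C\rangle$ of vector fields tangent to $C$ (cf. \cite{Be} Proposition 1.1), which fits in the sequence
$$0\to T_X(-C)\to T_X\langle C\rangle\to T_C\to0.$$
By Serre duality and the hypothesis, $H^2(T_X(-C))=0$. Hence $H^2(T_X\langle C\rangle)=0$ and $H^1(T_X\langle C\rangle)\to H^1(T_C)$ is onto. So the small deformations $(X_u,C_u)$ of the pair have a smooth parameter space, which submerses onto that of $C$. In particular the pointed curves $(C_u,p')$, with $p'\in C_u$ near $p$, fill an analytic neighbourhood of $[C,p]$ in $\cM_{i,1}$.

The pencil deforms along with them. Let it be spanned by the equation of $C$ and a section $s$ of $A$, and choose a section $t$ with $t(p)\neq0$. Since $H^1(A)=0$, these extend to sections $s_u,t_u$ of $\OO_{X_u}(C_u)$. The equation of $C_u$ and the section $s_u-(s_u/t_u)(p')\,t_u$ span a pencil with a base point at $p'$. It is a small deformation of the given pencil, so it is good and has the same $\ell$ and $n$.

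As $(Y,q)$ also varies, the corresponding families $B$ therefore cover a Zariski dense subset of $\Delta_i$. Since $D$ does not contain $\Delta_i$, Lemma \ref{numbers} applies to one of them.
\end{proof}

\begin{proof}(\emph{of Theorem \ref{main} (a), (c)})
(a) Let $S$ be a $K3$ surface with $\Pic(S)=\mathbb ZL$, where $L$ is ample and $L^2=2i-2$. Every member of $|L|$ is integral, and $H^1(L)=0$. By Saint-Donat \cite{SD}, $L$ is very ample if $i\geq3$, and defines a double cover of $\PP^2$ branched along a smooth sextic if $i=2$. So a general pencil in $|L|$ is good: it is a Lefschetz pencil, or the pull-back of a general pencil of lines. Since $\chi(\OO_S)=2$ and $c_2(S)=24$, it has $\ell=i+1$ and $n=6i+18$. For $i\neq10$, Propositions \ref{vanishing} and \ref{test} now give the inequality.

If $i=10$ and $Z\not\subset D$, then some curve $C\cup_{p\sim q}Y$ lies outside $D$, where $C$ is a smooth member of a primitive ample system $|L|$ on a $K3$ surface $S$. This is an open condition, and $C$ follows every small deformation of $(S,L)$ because $H^1(L)=0$. We may thus assume that $\Pic(S)=\mathbb ZL$, and that $C$ is a member and $p$ a base point of a general pencil in $|L|$. Then Lemma \ref{numbers} applies.

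\noindent
(c) Apply Proposition \ref{test} to $X=\PP^2$ and $A=\OO(3)$. Here $K_X+A=0$ and $H^0(\Omega^1_{\PP^2})=0$, while $\ell=1$ and $n=12$.
\end{proof}

For genus $10$ we blow up a point on the surface already found in genus $11$. We use Reider's theorem \cite{Re} in the following form: if $N$ is a line bundle on a smooth projective surface $X$, with $N^2\geq10$ and $N\cdot G\geq3$ for every integral curve $G$, then $K_X+N$ is very ample.

\begin{proof}(\emph{of Theorem \ref{main} (b)})
Take $(S,L)$ as in Proposition \ref{vanishing} with $L^2=20$. Let $X$ be the blow-up of $S$ at a point, with exceptional curve $F=K_X$, and put
$$A=L-2F,\qquad N=A-K_X=L-3F.$$
Then $N^2=11$ and $N\cdot F=3$. Any other integral curve $G$ has class $kL-mF$ with $k\geq1$. Its arithmetic genus is nonnegative, so $m(m-1)\leq20k^2+2$. This forces $m\leq5k$, whence $N\cdot G=20k-3m\geq5$. Thus $A$ is very ample by Reider's theorem. Moreover $N$ is ample, so $H^1(A)=0$ by Kodaira vanishing.

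The system $|A|$ embeds $F$ as a conic, so the members containing $F$ have codimension $3$. All other members are strict transforms of curves in $|L|$, and are integral. A general pencil in $|A|$ is therefore good. Finally, a section of $\Omega^1_X(K_X+A)=\Omega^1_X(L-F)$ gives a section of $\Omega^1_S(L)$ away from one point. This extends over $S$, and so is zero.

Since $A^2=16$, $K_X\cdot A=2$ and $c_2(X)=25$, the pencil has $i=10$, $\ell=11$ and $n=77$. Proposition \ref{test} gives
$$b_{10}\geq77b_0-11a.$$

It remains to recall why $b_{10}\geq0$. Choose $C\cup_{p\sim q}Y\in\Delta_{10}$ outside $D$, with $C$ smooth of genus $10$ and $Y$ smooth, and let $p$ move along $C$. On this family $\delta_{10}$ has degree $-18$, the self-intersection of the diagonal of $C\times C$, while $\lambda$ and the other $\delta_j$ have degree $0$. Hence $18b_{10}\geq0$.
\end{proof}

\section{\bf Consequences for slopes and closing remarks}

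The deductions below follow \cite{FP1}, except that the lower bound for $s_{10}$ is now a by-product of \S2.

\begin{proof}(\emph{of Corollary \ref{counter}})
For $\Kbar$ we have $a/b_0=7\leq71/10$. By Corollary \ref{compare} the smallest boundary coefficient is $b_0$, so $s(\Kbar)=7$. Conversely, the proof of Proposition \ref{test} shows that the deformations of the pencil used for (b), with no tail attached, cover a Zariski dense subset of $\Mten$. Every effective divisor on $\Mten$ therefore satisfies $11a-77b_0\geq0$, and so $s_{10}\geq7$.
\end{proof}

\begin{proof}(\emph{of Theorem \ref{slope}})
For odd $g$ there is a Brill--Noether divisor, of slope $6+\frac{12}{g+1}$, and for even $g$ a Petri divisor, of slope $6+\frac{14g+4}{g(g+2)}$ (cf. \cite{EH} Theorems 1 and 2). For $g\geq3$ this gives $s_g\leq6+15/(g+2)$. As $s(D)$ is finite we have $b_0>0$, and for $1\leq i\leq[g/2]\leq11$,
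$$\frac a{b_0}\leq s(D)\leq6+\frac{20}{g+2}\leq6+\frac{10}{i+1}.$$
Theorem \ref{main} now yields $b_1\geq12b_0-a\geq b_0$, and $b_i\geq(6i+17)b_0-(i+1)a\geq b_0$ for $i\geq2$.
\end{proof}

\begin{remark}
In Theorem \ref{slope} the assumption that $D$ has no boundary component is implicit in \cite{FP1}. It cannot be dropped, since adding multiples of $\Delta_1$ lowers $b_1$ without changing $a$ or $b_0$.
\end{remark}

\begin{remark}
The proof of Proposition \ref{vanishing} shows where genus $10$ is lost. To get $(H+E)^2=18$ one would take for $E$ an elliptic quintic or a rational sextic. The first lies in a hyperplane, so condition (i) of Lemma \ref{euler} fails. The second is not linearly normal, so (ii) fails. Farkas and Popa ask whether $b_{10}\geq78b_0-11a$ nevertheless holds for every $D$. Theorem \ref{main}(b) comes within $b_0$ of this, but does not decide the question.
\end{remark}

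\end{document}
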